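\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of the upper bound for $Q_2$-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $ex(n,Q_2)$ for the maximum size of a family of subsets of $[n]$ having no four distinct members with $A\subset B,C\subset D$, and put $N=\binom{n}{\lfloor n/2\rfloor}$. Axenovich, Manske and Martin proved that $2N-o(N)\leq ex(n,Q_2)\leq 2.283261N+o(N)$. We give a short proof of their theorem, with the smaller constant $9/4$, using one injection between full chains and one completed square. A variant of the argument gives the bound $(3+\sqrt2)N/2+o(N)$ of Gr\'osz, Methuku and Tompkins.
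\end{abstract}

\section{Introduction}

Let $Q_n$ denote the lattice of subsets of $[n]=\{1,\ldots,n\}$. A family $\calf\subseteq 2^{[n]}$ is $P$-free, for a poset $P$, if no injection $P\to\calf$ preserves order, and $ex(n,P)$ is the maximum size of such a family. Thus $\calf$ is $Q_2$-free when it has no distinct members $A,B,C,D$ with $A\subset B\subset D$ and $A\subset C\subset D$. The sets $B$ and $C$ are allowed to be comparable. Throughout, $N=\binom{n}{\lfloor n/2\rfloor}$, and a full chain in $Q_n$ is a chain with $n+1$ sets.

Sperner \cite{Sp} showed that $ex(n,Q_1)=N$. Erd\H{o}s \cite{Er} extended this to all chains, and his result gives $ex(n,Q_2)\leq 3N$. Axenovich, Manske and Martin \cite{AMM} obtained $ex(n,Q_2)\leq 2.283261N+o(N)$ by counting four-vertex subgraphs of an auxiliary graph and optimizing a function of two variables. Griggs, Li and Lu \cite{GLL} have a short argument for the weaker constant $2.296$, and they reached $25/11$ by classifying extremal families on up to twelve points. Kramer, Martin and Young \cite{KMY} reached $9/4$ with flag algebras. Gr\'osz, Methuku and Tompkins \cite{GMT} reached $(3+\sqrt2)/2$ by an induction with several parameters, supported by an appendix of analytic inequalities. (A preprint of Kramer and Martin \cite{KM} states $2.206653$, by a numerical optimization that takes \cite{KMY} as an input.) In the other direction, Tompkins \cite{To} recently constructed $Q_2$-free families of size $(2.1479\ldots+o(1))N$.

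The purpose of this note is to prove the main theorem of \cite{AMM} directly, with no auxiliary graph, enumeration of configurations or numerical work. We prove it in the following stronger form, first obtained in \cite{KMY}.

\begin{thm}\label{main}
$2N-o(N)\leq ex(n,Q_2)\leq \frac94N+o(N)$.
\end{thm}

A little more work gives the theorem of \cite{GMT}. It contains the second result of \cite{AMM}, which is the same bound for families in three layers.

\begin{thm}\label{second}
$ex(n,Q_2)\leq \frac{3+\sqrt2}{2}N+o(N)\leq 2.20711N+o(N)$.
\end{thm}

Only the proofs are new, and they use several earlier ideas. Averaging over full chains is due to Lubell \cite{Lu}. Passing to the sets above a fixed member is from \cite{AMM,GLL}, and weighing chains with three members against chains with one is from \cite{AMM}. Switchings of chains appear in \cite{GLL}. The closest earlier argument is that of \cite{GMT}, which also moves up the lattice one element at a time while recording forbidden elements. What we add is the cancellation in Lemma~\ref{switch}. After it, the induction needs only the function $\frac14+u^2$.

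Sections \ref{PROOF1} and \ref{PROOF2} deduce the theorems from three lemmas, whose proofs are in Section~\ref{LEMMAS}. Theorem~\ref{main} needs only the first two.

\section{Proof of Theorem \ref{main}}\label{PROOF1}

\noindent{\bf Sketch of the proof.}
We follow a random full chain upward from the first member of $\calf$ that it meets. A chain that meets two further members can be rearranged so that one element, added at the right moment, completes both of them. If that element is added one step late, the chain meets no further member. These gains and losses cancel except for one final term, and an induction bounds the mean of that term by $1/4$.

\medskip
Two largest consecutive layers of $Q_n$ contain no three-element chain and have $2N-o(N)$ members. This is the lower bound.

For the upper bound, let $\calf$ be $Q_2$-free and let $n$ be large. By Hoeffding's inequality \cite{Ho}, at most $2^{n+1}\exp(-2n^{1/3})$ subsets of $[n]$ have size differing from $n/2$ by more than $n^{2/3}$. This number is $o(N)$, since $N\geq 2^n/(n+1)$, so we may assume that $\calf$ has no such member. Let $\calc$ be a uniformly random full chain. A set $F$ lies on $\calc$ with probability $\binom{n}{|F|}^{-1}\geq 1/N$, whence
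\begin{equation}\label{lubell}
|\calf|\leq N\cdot\E|\calf\cap\calc| .
\end{equation}

Fix $S\in\calf$, identify $[n]\setminus S$ with $[m]$, and let $\calg=\{F\setminus S: F\in\calf,\ F\supsetneq S\}$. The members of $\calg$ are nonempty and have size at most $2n^{2/3}\leq\eps m$, where $\eps=5n^{-1/3}\leq1/2$. Since $\calf$ is $Q_2$-free,
\begin{equation}\label{free}
\mbox{each member of $\calg$ properly contains at most one member of $\calg$.}
\end{equation}
Take a uniformly random ordering $x_1,\ldots,x_m$ of $[m]$, put $A_k=\{x_1,\ldots,x_k\}$, and let $X$ be the number of $k$ with $A_k\in\calg$. By (\ref{free}), $X\leq2$. We want to bound $\E X$, so we may suppose that $\calg$ is nonempty.

Call a set \emph{clear} if no member of $\calg$ is a subset of it. Let $J$ be the largest $k$ for which $A_k$ is clear, so that $0\leq J<m$. We write $A+y$ for $A\cup\{y\}$. For $0\leq k\leq J$, define
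$$D_k=\{y\in[m]\setminus A_k:\ A_k+y\in\calg,\mbox{ and }A_i+y\in\calg\mbox{ for some }i<k\}$$
and
$$u_k=\frac{|D_k|}{m-k+1}.$$
Note that $D_0=\emptyset$. The event $J\geq k$, and on that event the set $D_k$, are determined by $x_1,\ldots,x_k$.

\begin{lem}\label{switch}
$\E X\leq 1+\E u_J+2/m$.
\end{lem}

\begin{lem}\label{quarter}
$\E u_J\leq 1/4$.
\end{lem}

Now condition on $S$ being the smallest member of $\calf$ on $\calc$. This event concerns only the part of $\calc$ up to $S$, so the part above $S$ is still uniformly random, and $|\calf\cap\calc|$ is distributed as $1+X$. By the two lemmas, its conditional mean is at most $9/4+O(1/n)$, uniformly in $S$. Chains missing $\calf$ contribute nothing. Hence $\E|\calf\cap\calc|\leq 9/4+O(1/n)$, and (\ref{lubell}) completes the proof.\qed

\section{Proof of Theorem \ref{second}}\label{PROOF2}

We keep the assumptions and notation of Section~\ref{PROOF1}. The argument below is a linear form of the three-layer computation in \cite{AMM}. As in \cite{GMT}, the gain comes from keeping track of non-maximal members and from the symmetry of $Q_2$. Set $\theta=\sqrt2-1$, so that $1-\theta^2=2\theta$.

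\begin{lem}\label{refined}
Let $\mu$ be the probability that some $A_k$ is a maximal member of $\calg$, and let $\tau$ be the probability that some $A_k$ is a non-maximal member of $\calg$. Then $\mu+2\theta\tau\leq 1+\theta^2+\eps+2/m$.
\end{lem}

The minimal members of $\calf$ form an antichain, as do the maximal members. So do the members that are neither minimal nor maximal, because a four-element chain contains $Q_2$. Let $I_{\min}$, $I_{\max}$ and $I_{\rm mid}$ be the indicators of the events that $\calc$ meets these three antichains. We claim that
\begin{equation}\label{up}
\E\left[I_{\max}+2\theta I_{\min}I_{\rm mid}\right]\leq 1+\theta^2\,\E I_{\min}+o(1).
\end{equation}
If $I_{\min}=0$, the expression in brackets is at most $1$. Otherwise $\calc$ passes through exactly one minimal member $S$, and we condition on it. If $S$ is also maximal, the expression equals $1$. If not, its conditional mean is $\mu+2\theta\tau$, computed for the family $\calg$ above $S$, and Lemma~\ref{refined} bounds this by $1+\theta^2+o(1)$. This proves (\ref{up}).

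Replacing every set by its complement shows that (\ref{up}) also holds with $I_{\min}$ and $I_{\max}$ interchanged. Add the two inequalities and use $1-\theta^2=2\theta$ to get
$$\E\left[(I_{\min}+I_{\max})(1+I_{\rm mid})\right]\leq 1/\theta+o(1).$$
Whether $I_{\rm mid}$ is $0$ or $1$, we have
$$|\calf\cap\calc|\leq I_{\min}+I_{\rm mid}+I_{\max}\leq 1+\tfrac12(I_{\min}+I_{\max})(1+I_{\rm mid}).$$
Therefore $\E|\calf\cap\calc|\leq 1+\frac1{2\theta}+o(1)=\frac{3+\sqrt2}{2}+o(1)$, and (\ref{lubell}) gives the theorem.\qed

\section{Proofs of Lemmas}\label{LEMMAS}

\subsection{Proof of Lemma \ref{switch}}

Since $X\leq2$, we have $\E X=1+\Pr(X=2)-\Pr(X=0)$.

Consider an ordering with $X=2$. Let $T=A_{i+1}$ and $U=A_{k+1}$ be the two members of $\calg$ it meets, where $i<k$. Remove $y=x_{i+1}$ and reinsert it immediately after $x_{k+1}$. In the new ordering, the initial segments of lengths $i$, $k$ and $k+1$ are $T\setminus\{y\}$, $U\setminus\{y\}$ and $U$. The set $U\setminus\{y\}$ is clear, because by (\ref{free}) the only members of $\calg$ inside $U$ are $T$ and $U$. So the new ordering has $J=k$ and $x_{J+1}=y\in D_J$.

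This map is injective. Indeed, the new ordering determines $y=x_{J+1}$ and $U=A_{J+1}$. Then $T$ is the unique member properly contained in $U$, and $y$ came from position $|T|$. Consequently,
\begin{equation}\label{two}
\Pr(X=2)\leq\sum_k\Pr(J\geq k,\ x_{k+1}\in D_k)=\E\sum_{k=0}^{J}\frac{|D_k|}{m-k}.
\end{equation}

Next suppose that $J\geq k+1$ and $x_{k+2}\in D_k$. The sets $A_0,\ldots,A_{k+1}$ are clear. Every later $A_j$ properly contains two members of $\calg$, so by (\ref{free}) it is not itself a member. Thus $X=0$ and $J=k+1$. In particular, these events are disjoint for different $k$. When $A_{k+1}$ is clear we have $x_{k+1}\notin D_k$, so all of $D_k$ is among the $m-k-1$ possible values of $x_{k+2}$. Hence
\begin{equation}\label{zero}
\Pr(X=0)\geq\sum_k\Pr(J\geq k+1,\ x_{k+2}\in D_k)=\E\sum_{k=0}^{J-1}\frac{|D_k|}{m-k-1}.
\end{equation}

Subtracting (\ref{zero}) from (\ref{two}) term by term gives
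$$\E X-1\leq\E\,\frac{|D_J|}{m-J}=\E\left[u_J+\frac{u_J}{m-J}\right].$$
Finally, $u_J\leq 1$, and $u_J=0$ unless $J<m/2$, because members of $\calg$ have size at most $m/2$.\qed

\subsection{Proof of Lemma \ref{quarter}}

Fix $x_1,\ldots,x_k$ with $A_k$ clear. Let $W$ be the set of $y\in[m]\setminus A_k$ for which $A_k+y$ is not clear. Then $a=|W|/(m-k)$ is the conditional probability that $J=k$. Since $D_k\subseteq W$, we have $u_k\leq a$.

Suppose that $x_{k+1}\notin W$, so that $D_{k+1}$ is defined, and let $y\in D_{k+1}$. Then $A_i+y\in\calg$ for some $i\leq k$, so $y\in W$. Also $y\notin D_k$, since otherwise the member $A_{k+1}+y$ would properly contain two members of $\calg$. Thus $D_{k+1}\subseteq W\setminus D_k$, and
\begin{equation}\label{room}
u_{k+1}=\frac{|D_{k+1}|}{m-k}\leq a-u_k .
\end{equation}

We show by downward induction on $k$ that, whenever $A_k$ is clear,
$$\E[u_J\mid x_1,\ldots,x_k]\leq\tfrac14+u_k^2 .$$
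Put $u=u_k$ and $v=a-u$. With probability $a$ we have $u_J=u$. Otherwise $A_{k+1}$ is clear, and we apply the induction hypothesis together with (\ref{room}). (For $k=m-1$ we have $a=1$, so no hypothesis is needed.) This gives
$$\E[u_J\mid x_1,\ldots,x_k]\leq au+(1-a)\left(\tfrac14+v^2\right)=\tfrac14+u^2-a\left(v-\tfrac12\right)^2\leq\tfrac14+u^2,$$
where the equality uses $a=u+v$. Since $u_0=0$, the case $k=0$ is the lemma.\qed

\subsection{Proof of Lemma \ref{refined}}

For $k\leq J$, let $B_k$ be the set of $y\in[m]\setminus A_k$ for which $A_k+y$ is a non-maximal member of $\calg$, and put $Y_k=(|B_0|+\cdots+|B_k|)/m$. The events $\{J\geq k,\ x_{k+1}\in B_k\}$ are disjoint, since each forces $J=k$. Hence
$$\tau\geq\E\sum_{k=0}^J\frac{|B_k|}{m-k}\geq\E Y_J .$$
For $1\leq j\leq J$ we have $D_j\subseteq B_0\cup\cdots\cup B_{j-1}$, and $D_j$ is empty unless $j<\eps m$. So
\begin{equation}\label{paid}
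u_j=\frac{|D_j|}{m}+\frac{j-1}{m}\,u_j\leq Y_{j-1}+\eps .
\end{equation}

Set $b_k=\theta^2+(1-2\theta)Y_k+\eps$. We show by downward induction that, whenever $A_k$ is clear,
$$\E[u_J-b_J\mid x_1,\ldots,x_k]\leq u_k^2 .$$
Take $W$, $a$ and $u=u_k$ as in the proof of Lemma~\ref{quarter}. Let $s$ be the largest value of $u_{k+1}$ over all choices of $x_{k+1}\notin W$, with $s=0$ if there is no such choice. Then $u+s\leq a$ by (\ref{room}). By (\ref{paid}), the number $z=\max\{u,s\}$ is at most $Y_k+\eps$. As $(z-\theta)^2\geq0$ and $0<1-2\theta<1$, it follows that
$$z(1-z)\leq\theta^2+(1-2\theta)z\leq b_k .$$
The induction hypothesis, which again is not needed when $k=m-1$, now gives
\begin{align*}
\E[u_J-b_J\mid x_1,\ldots,x_k]-u^2&\leq a\bigl(u-z(1-z)\bigr)+(1-a)s^2-u^2\\
&=\begin{cases}-(1-a)(u^2-s^2),& s\leq u,\\ -(s-u)(a-u-s),& s\geq u.\end{cases}
\end{align*}
Both expressions are at most $0$, which completes the induction.

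Taking $k=0$, we obtain $\E u_J\leq\E b_J\leq\theta^2+(1-2\theta)\tau+\eps$. The maximal members of $\calg$ form an antichain, and by (\ref{free}) so do the non-maximal ones. Thus $\E X=\mu+\tau$, and Lemma~\ref{switch} yields
$$\mu+\tau\leq 1+\theta^2+(1-2\theta)\tau+\eps+2/m,$$
as required.\qed

\section{Conclusions}

The local estimates cannot be improved. Following \cite{GLL}, fix $M\subseteq[m]$ and let $\calg$ consist of the singletons in $M$ and all pairs not contained in $M$. With $\alpha=|M|/m\in(0,1)$, we have $\E u_J=\alpha(1-\alpha)$, $\tau=\alpha$ and $\mu=1-\alpha^2+O(1/m)$. So Lemma~\ref{quarter} is tight at $\alpha=1/2$, and Lemma~\ref{refined} is asymptotically tight as $\alpha\to\theta$. Narrowing the gap between Theorem~\ref{second} and the construction in \cite{To} by this method would therefore require more information on how the families above different minimal members interact.

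\end{document}
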